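\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\def\a{\alpha}
\def\b{\beta}
\def\de{\delta}
\def\Aut{\mathrm{Aut}}
\def\gr{\mathrm{gr}}
\def\Lie{\mathrm{Lie}}
\def\Proof{{\sl Proof.}\ }

\title[Linearization on Free Lie Algebras]{Linearization of Finite Solvable and Connected Reductive Group Actions on Free Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a free Lie algebra of arbitrary finite rank over a field $K$. We prove that every finite solvable group of automorphisms of $L$ whose order is invertible in $K$ is linearizable. In particular, in characteristic zero every automorphism of finite order is linearizable. We also prove that in characteristic zero every locally nilpotent derivation of $L$ is triangulable. If, in addition, $K$ is algebraically closed, then every action on $L$ of a reductive group with solvable group of components is linearizable.
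\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Algebraic group actions on the affine plane in characteristic zero are well understood. In 1968, R. Rentschler \cite{Rent} proved that every locally nilpotent derivation of $K[x,y]$ is triangulable. In 1979, T. Kambayashi \cite{Kam} showed that every algebraic group of automorphisms of $K[x,y]$ becomes affine or triangular in suitable coordinates, so that reductive groups are linearizable.

These results fail for polynomial algebras in more variables. H. Bass \cite{Bass} found a non-triangulable locally nilpotent derivation in three variables. G.W. Schwarz \cite{Schwarz} found non-linearizable actions of reductive groups, and G. Freudenburg and L. Moser-Jauslin \cite{FM02} found one of $S_3$ on $\mathbb{C}^4$. The recent preprint \cite{OAI} gives a variety $Y\not\cong\mathbb{C}^4$ with $Y\times\mathbb{C}\cong\mathbb{C}^5$. Changing the sign of the second factor then gives a non-linearizable involution of $\mathbb{C}^5$.

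Let $L_n$ be the free Lie algebra of rank $n$ over a field $K$. Its automorphisms are tame by a theorem of P. Cohn \cite{Cohn}, and for $n\leq 2$ they are linear. In characteristic zero, M.A. Shevelin linearized the periodic automorphisms of $L_3$ \cite{Sh11} and later all finite subgroups of $\Aut(L_3)$ (see \cite{NU}). The decomposition of $\Aut(L_3)$ as an amalgamated free product \cite{ANU} extends Kambayashi's theorem to $L_3$. Some finiteness assumption is needed, since Shevelin \cite{Sh14} also constructed a non-linearizable infinite group of automorphisms isomorphic to a subgroup of $\mathbb{C}^*$.

Recently, A. Naurazbekova and U. Umirbaev \cite{NU} transferred the example of \cite{FM02} to the free metabelian Lie algebra of rank $4$. They pointed out that the linearization problem for finite groups acting on free Lie algebras is open. As far as we know, for $n\geq 4$ it was open even for involutions. Whether every locally nilpotent derivation of $L_n$ is triangulable is another well-known open problem \cite{Um}.

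In this paper, we prove the following for every $n$.
\begin{itemize}
\item Every finite solvable subgroup of $\Aut(L_n)$ whose order is invertible in $K$ is linearizable (Theorem \ref{t1}). This covers $S_3$ and all automorphisms of finite order in characteristic zero.
\item In characteristic zero, every locally nilpotent derivation of $L_n$ is triangulable (Theorem \ref{t2}).
\item Over an algebraically closed field of characteristic zero, every action on $L_n$ of an algebraic group $G$ with solvable group of components is block triangular in suitable free generators. It is linearizable if $G$ is reductive (Theorem \ref{t3}). This covers all connected reductive groups.
\end{itemize}
We do not settle the case of nonsolvable finite groups. In characteristic zero we show that such a group is linearizable if and only if a certain twisted form of $L_n$ is free (Theorem \ref{t4}).

The proofs use the space $X$ of all weighted degree functions on $L_n$. It is the Lie analogue of the space of valuations of S. Lamy and P. Przytycki \cite{LP}, who linearized finite groups of tame automorphisms of $K[x,y,z]$ by proving that their space is $\mathrm{CAT}(0)$. We use no curvature condition. Instead, we turn the Shirshov--Witt theorem into a canonical flow on $X$, which shows that every nonempty fixed point set is contractible. The flow is modelled on Stallings folds \cite{St} and on Skora's contraction of the Culler--Vogtmann outer space (see \cite{CV,GL}). The idea of obtaining fixed points of solvable groups from contractibility and finite dimension goes back to W. Fenchel's work on the Nielsen realization problem \cite{Fen}. Connected groups need a further argument, which maximizes a function of the weights.

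The paper is organized as follows. In Section 2, we introduce the space $X$. In Section 3, we construct the flow. In Section 4, we linearize finite solvable groups, and in Section 5, we triangulate locally nilpotent derivations. Section 6 treats algebraic groups, and Section 7 gives the criterion for arbitrary finite groups.

\section{Weighted Degree Functions}

Let $L=L_n$, $n\geq 1$, over an arbitrary field $K$. A {\em basis} of $L$ always means an ordered system $x=(x_1,\ldots,x_n)$ of free generators. Bases of vector spaces are called {\em linear bases}. We write $\Lie\langle S\rangle$ for the subalgebra generated by $S$.

An action of a group $G$ on $L$ is {\em linearizable} if the linear span of some basis is $G$-invariant. It is {\em block triangular} in a basis divided into blocks $B_1,\ldots,B_k$ if
\[
g(B_j)\subseteq \mathrm{span}(B_j)+\Lie\langle B_1\cup\ldots\cup B_{j-1}\rangle
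\quad\text{for all } g\in G \text{ and all } j.
\]

Let $x$ be a basis and let $\a=(\a_1,\ldots,\a_n)$ be positive real numbers. Giving $x_i$ the weight $\a_i$ defines a grading of $L$. We call a free Lie algebra with such a grading {\em weighted}. For $f\neq 0$, let $d_{x,\a}(f)$ be the highest degree of a nonzero homogeneous component of $f$, and put $d_{x,\a}(0)=-\infty$. The finite values of $d_{x,\a}$ lie in the set
\[
S(\a)=\{m_1\a_1+\ldots+m_n\a_n \mid m_i\in\mathbb{Z}_{\geq 0}\},
\]
which has finitely many elements in every bounded interval.

Denote by $X$ the set of all functions $d_{x,\a}$, ordered pointwise. Every $e\in X$ satisfies $e([f,g])\leq e(f)+e(g)$ and $e(f+g)\leq\max(e(f),e(g))$. The last inequality is an equality if $e(f)\neq e(g)$. Hence, for $e\in X$,
\begin{equation}\label{f1}
e\leq d_{x,\a}\quad\Longleftrightarrow\quad e(x_i)\leq\a_i \ \text{ for all } i.
\end{equation}
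The set $X$ is closed under multiplication by positive numbers. The group $\Aut(L)$ acts on $X$ by $gd=d\circ g^{-1}$, that is, $gd_{x,\a}=d_{g(x),\a}$. We write $X^G$ for the set of fixed points of a group $G$.

Fix $d=d_{x,\a}$ and put
\[
L_{\leq c}=\{f\mid d(f)\leq c\},\quad L_{<c}=\{f\mid d(f)<c\},\quad
\gr_dL=\bigoplus_c L_{\leq c}/L_{<c}.
\]
The spaces $L_{\leq c}$ are finite dimensional, and $\gr_dL$ is a weighted free Lie algebra. Set
\[
D_c=L_{<c}+(L_{\leq c}\cap[L,L]),\qquad Q_c=L_{\leq c}/D_c.
\]
The space $D_c$ is spanned by the Lie monomials in $x$ of degree less than $c$, together with those of degree $c$ and length at least $2$. Therefore $Q_c$ is the component of degree $c$ of the abelianization of $\gr_dL$, and
\begin{equation}\label{f2}
D_c\subseteq\Lie\langle x_i\mid \a_i<c\rangle.
\end{equation}

The next three lemmas are standard.

\begin{lm}\label{l1}
Let $H$ be a finitely generated graded subalgebra of a weighted free Lie algebra. Homogeneous elements $h_1,\ldots,h_r\in H$ whose images form a linear basis of $H/[H,H]$ freely generate $H$.
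\end{lm}
\Proof Induction on the degree shows that they generate $H$. By the Shirshov--Witt theorem \cite{Shir,Witt}, every subalgebra of a free Lie algebra is free. So $H$ is free, and its rank is $r$. A surjective endomorphism of $H$ is bijective on the finite dimensional quotients of $H$ by the terms of the lower central series. These terms have zero intersection, so the endomorphism is injective. Thus any $r$ generators of $H$ are free generators. $\Box$

\begin{lm}\label{l2}
Let $d\in X$. For each $c$, choose elements of $L_{\leq c}$ whose images form a linear basis of $Q_c$. Then all these elements together form a basis $y$ of $L$, and $d=d_{y,\b}$ with $\b_i=d(y_i)$.
\end{lm}
\Proof By Lemma \ref{l1}, the leading parts $\bar y_i$ freely generate $\gr_dL$. Induction on $d(f)$ shows that every $f\in L$ lies in $\Lie\langle y\rangle$. Let $P$ be a nonzero Lie polynomial, and let $P_c$ be its highest component for the weights $\b$, of degree $c$. The image of $P(y)$ in $L_{\leq c}/L_{<c}$ is $P_c(\bar y)\neq 0$. Hence $P(y)\neq 0$ and $d(P(y))=c$. $\Box$

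\begin{lm}\label{l3}
Let a group $G$ act on $L$ by automorphisms, and suppose that $X^G\neq\emptyset$. Then the action is block triangular in some basis. If, moreover, $L$ is a completely reducible $G$-module, then the action is linearizable.
\end{lm}
\Proof Let $d=d_{x,\a}\in X^G$. The spaces $L_{\leq c}$ and $D_c$ are $G$-invariant. By (\ref{f2}), the action is block triangular in $x$, with blocks consisting of generators of equal weight. In the completely reducible case, write $L_{\leq c}=D_c\oplus V_c$ with $V_c$ invariant. By Lemma \ref{l2}, the invariant space $\bigoplus_cV_c$ is the span of a basis. $\Box$

\medskip

For $d,e\in X$ and $\a,\b\in\mathbb{R}^n_{>0}$ put
\[
\rho(d,e)=\sup_{f\neq 0}\left|\log\frac{d(f)}{e(f)}\right|,\qquad
\rho(\a,\b)=\max_i\left|\log\frac{\a_i}{\b_i}\right|.
\]
By (\ref{f1}), $\rho(d,e)$ is finite and $\rho(d_{x,\a},d_{x,\b})=\rho(\a,\b)$. Thus $X$ is a metric space on which $\Aut(L)$ acts by isometries.

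Let $\Pi=\{\a\mid 0<\a_1\leq\ldots\leq\a_n\}$. Denote by $w(d)=(w_1(d),\ldots,w_n(d))\in\Pi$ the weights of $d$ in nondecreasing order, and by $|d|$ their sum. The number $w_i(d)$ is the least $c$ such that the image of $L_{\leq c}$ in $L/[L,L]$ has dimension at least $i$. Consequently, the map $w:X\to\Pi$ is well defined and $\Aut(L)$-invariant, and it does not increase distances.

\begin{lm}\label{l4}
{\rm (a)} Every $\a\in\Pi$ has an open neighborhood $U_\a\subseteq\Pi$ such that there is a locally constant $\Aut(L)$-equivariant map $r_\a:w^{-1}(U_\a)\to w^{-1}(\a)$.

{\rm (b)} The metric space $X$ is complete.
\end{lm}
\Proof Choose $\varepsilon>0$ such that $S(\a)$ meets none of the intervals $(\a_i,\exp(3\varepsilon)\a_i]$. Suppose that $d=d_{x,\a}$ and $e\in w^{-1}(\a)$ satisfy $\rho(d,e)\leq3\varepsilon$. Since $e(x_i)\in S(\a)$, we get $e(x_i)\leq\a_i$. Then $e\leq d$ by (\ref{f1}), and $e=d$ by symmetry. So distinct points of $w^{-1}(\a)$ are more than $3\varepsilon$ apart.

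Let $U_\a$ be the open ball of radius $\varepsilon$ about $\a$. If $d=d_{x,\b}$ with $\b\in U_\a$, put $r_\a(d)=d_{x,\a}$. This point is at distance $\rho(\a,\b)<\varepsilon$ from $d$, and it is the only point of $w^{-1}(\a)$ at distance less than $2\varepsilon$ from $d$. Hence $r_\a$ is well defined and equivariant, and $r_\a(d)=r_\a(d')$ whenever $\rho(d,d')<\varepsilon$.

If $(d_k)$ is a Cauchy sequence, then $w(d_k)$ converges to some $\a\in\Pi$. The sequence $r_\a(d_k)$ is eventually constant, and $\rho(d_k,r_\a(d_k))=\rho(w(d_k),\a)\to0$. $\Box$

\section{Contractibility of Fixed Point Sets}

Given $d\geq s$ in $X$, we move $d$ to $s$ along a canonical path. We begin with a single step. For $\tau>0$, let $X_\tau$ be the set of all $d\in X$ whose weights lie in $\tau\mathbb{Z}$.

\begin{lm}\label{l5}
Let $d,s\in X_\tau$ and $d\geq s$.

{\rm (a)} There exist a basis $y$ with $d=d_{y,\b}$ and an integer $0\leq r\leq n$ such that
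\begin{equation}\label{f3}
s=d \ \text{ on } \Lie\langle y_1,\ldots,y_r\rangle,\qquad s(y_i)\leq\b_i-\tau \ \text{ for } i>r.
\end{equation}

{\rm (b)} For any such $y$ and $r$, put $\gamma=(\b_1,\ldots,\b_r,\b_{r+1}-\tau,\ldots,\b_n-\tau)$. Then $d_{y,\gamma}\geq s$, and $d_{y,\gamma}$ is the largest $e\in X$ such that
\begin{equation}\label{f4}
e(f)\leq\max(d(f)-\tau,\,s(f))\quad\text{for all } f\in L.
\end{equation}
\end{lm}
\Proof (a) Since $d\geq s$, the identity map of $L$ induces a graded homomorphism $\varphi:\gr_dL\to\gr_sL$. By Lemma \ref{l1}, its image has homogeneous free generators. Let $z_1,\ldots,z_r$ be homogeneous preimages of these generators. They are linearly independent in the abelianization of $\gr_dL$, and
\[
\gr_dL=\Lie\langle z_1,\ldots,z_r\rangle\oplus\mathrm{Ker}\,\varphi .
\]
Hence there are homogeneous $z_{r+1},\ldots,z_n\in\mathrm{Ker}\,\varphi$ such that $z_1,\ldots,z_n$ give a linear basis of the abelianization. Choose $y_i\in L$ with leading part $z_i$. By Lemma \ref{l2}, $y$ is a basis and $d=d_{y,\b}$.

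A nonzero $f\in L$ satisfies $s(f)=d(f)$ exactly when its leading part is not in $\mathrm{Ker}\,\varphi$. Otherwise $s(f)\leq d(f)-\tau$. This gives (\ref{f3}).

(b) We have $\gamma_i\geq s(y_i)>0$ for all $i$. So $d'=d_{y,\gamma}$ belongs to $X$, and $s\leq d'\leq d$ by (\ref{f1}). If $e$ satisfies (\ref{f4}), then $e(y_i)\leq\gamma_i$ for all $i$, and hence $e\leq d'$.

It remains to check (\ref{f4}) for $d'$. Write a nonzero $f$ as $f'+f''$, where $f'\in\Lie\langle y_1,\ldots,y_r\rangle$ and every monomial of $f''$ contains some $y_i$ with $i>r$. Then $d(f)=\max(d(f'),d(f''))$ and
\[
s(f'')\leq d'(f'')\leq d(f'')-\tau\leq d(f)-\tau.
\]
If $d(f')<d(f)$, then $d'(f')\leq d(f)-\tau$, and so $d'(f)\leq d(f)-\tau$. If $d(f')=d(f)$, then $s(f')=d(f)>s(f'')$, and so $s(f)=d(f)\geq d'(f)$. $\Box$

\medskip

Denote the function $d_{y,\gamma}\in X_\tau$ by $F_\tau(d,s)$. Its description by (\ref{f4}) shows that it is independent of all choices, $\Aut(L)$-equivariant, and nondecreasing in both $d$ and $s$.

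\begin{lm}\label{l6}
Let $\Omega=\{(d,s,t)\in X\times X\times[0,\infty)\mid d\geq s\}$. There is a continuous map $\Phi:\Omega\to X$ such that
\[
\Phi(d,s,0)=d,\qquad\Phi(d,s,|d|)=s,\qquad\Phi(gd,gs,t)=g\Phi(d,s,t)
\]
for all $g\in\Aut(L)$.
\end{lm}
\Proof Call $(d,s,t)\in\Omega$ {\em rational} if $t$ and all weights of $d$ and $s$ are rational. Rational triples are dense in $\Omega$, since we may slightly raise the weights of $d$ and lower those of $s$. For a rational triple, choose a rational $\tau>0$ with $d,s\in X_\tau$ and $t\in\tau\mathbb{Z}$. Let $\Phi(d,s,t)$ be the result of applying $F_\tau(\,\cdot\,,s)$ to $d$ exactly $t/\tau$ times.

This does not depend on $\tau$. Indeed, if $y$ and $r$ satisfy (\ref{f3}), then the same $y$ and $r$ can be used for $k$ consecutive steps of size $\tau/k$. These $k$ steps therefore give $F_\tau(d,s)$.

On rational triples, $\Phi$ is equivariant and nondecreasing in $d$ and $s$, and
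\[
\Phi(cd,cs,ct)=c\,\Phi(d,s,t)\quad\text{for rational } c>0.
\]
If $d\neq s$, then $r<n$ in Lemma \ref{l5}, so one step lowers the sum of the weights by at least $\tau$. Since $F_\tau(s,s)=s$, we obtain $\Phi(d,s,|d|)=s$.

Suppose that $w_1(s)\geq a>0$. A step changes each weight by at most $\tau$, and all weights remain at least $a$. Hence
\begin{equation}\label{f5}
\rho(\Phi(d,s,t),\Phi(d,s,t'))\leq|t-t'|/a.
\end{equation}
Let $(d',s',t')$ be another rational triple with $w_1(s')\geq a$, and put $\eta=\max(\rho(d,d'),\rho(s,s'))$. For every rational $c>\exp(\eta)$ we have
\[
\Phi(d',s',t)\leq\Phi(cd,cs,t)=c\,\Phi(d,s,t/c)\leq c^{1+t/a}\,\Phi(d,s,t).
\]
The last inequality follows from (\ref{f5}) and $1-1/c\leq\log c$. By symmetry and (\ref{f5}),
\[
\rho(\Phi(d,s,t),\Phi(d',s',t'))\leq(1+t/a)\eta+|t-t'|/a.
\]
Thus $\Phi$ is Lipschitz on the rational triples in a neighborhood of any point of $\Omega$. Since $X$ is complete, $\Phi$ extends continuously to $\Omega$. The three identities pass to the limit. $\Box$

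\begin{co}\label{c1}
If a group $N$ acts on $L$ by automorphisms, then $X^N$ is empty or contractible.
\end{co}
\Proof Fix $s\in X^N$. For $d\in X^N$ put $c(d)=\exp\rho(d,s)$ and $\hat d=c(d)d$, so that $\hat d\geq s$. Move $d$ to $\hat d$ along $c(d)^ud$, and then to $s$ along $\Phi(\hat d,s,u|\hat d|)$, where $0\leq u\leq 1$. Both homotopies are continuous and stay in $X^N$. $\Box$

\section{Linearization of Finite Solvable Groups}

The next lemma is a Borsuk--Ulam type argument; compare \cite{Dold}. The actions in it need not be faithful.

\begin{lm}\label{l7}
Let a group $G$ act on $L$ by automorphisms, and let $N$ be a normal subgroup with $X^N\neq\emptyset$. Suppose that $\Gamma=G/N$ is cyclic of prime order or is isomorphic to $\mathbb{Z}^{n+1}$. Then some $g\in G\setminus N$ fixes a point of $X^N$.
\end{lm}
\Proof Suppose, on the contrary, that $\Gamma$ acts freely on $Y=X^N$. For $\a\in\Pi$, the free $\Gamma$-set $Y\cap w^{-1}(\a)$ admits an equivariant map to $\Gamma$. The map $r_\a$ of Lemma \ref{l4} takes $N$-fixed points to $N$-fixed points. Composing the two, we obtain a locally constant equivariant map $Y\cap w^{-1}(U_\a)\to\Gamma$.

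Since $\Pi\subseteq\mathbb{R}^n$, the cover $\{U_\a\}$ has a locally finite open refinement $\{O_j\}_{j\in J}$ such that each point lies in at most $n+1$ of the sets $O_j$. Let $\{p_j\}$ be a partition of unity with $\mathrm{supp}\,p_j\subseteq O_j$. By restriction, we get locally constant equivariant maps $q_j:Y\cap w^{-1}(O_j)\to\Gamma$.

Let $\Delta$ be the simplicial complex with vertex set $J\times\Gamma$ whose simplices are the sets of at most $n+1$ vertices with distinct first coordinates. Then $\dim\Delta\leq n$, and $\Gamma$ permutes the simplices of $\Delta$ freely. The formula
\[
d\mapsto\sum_jp_j(w(d))\cdot(j,q_j(d))
\]
defines an equivariant map $Y\to\Delta$. It is continuous, since locally it takes values in a single simplex and has continuous barycentric coordinates.

Let $E\Gamma$ be a contractible free $\Gamma$-CW complex. Recall that a free $\Gamma$-CW complex has an equivariant map to any contractible $\Gamma$-space, unique up to equivariant homotopy. By Corollary \ref{c1}, we therefore have equivariant maps
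\[
E\Gamma\to Y\to\Delta\to E\Gamma,
\]
and their composition is equivariantly homotopic to the identity. Hence the identity map of $H^k(\Gamma,\mathbb{Z})=H^k(E\Gamma/\Gamma,\mathbb{Z})$ factors through $H^k(\Delta/\Gamma,\mathbb{Z})$. It follows that $H^k(\Gamma,\mathbb{Z})=0$ for all $k>n$. This is a contradiction, because $H^{2n}(\mathbb{Z}/p,\mathbb{Z})=\mathbb{Z}/p$ and $H^{n+1}(\mathbb{Z}^{n+1},\mathbb{Z})=\mathbb{Z}$ (see \cite{Brown}). $\Box$

\begin{co}\label{c2}
Let $G$ act on $L$ by automorphisms, and let $N$ be a normal subgroup such that $G/N$ is finite and solvable. If $X^N\neq\emptyset$, then $X^G\neq\emptyset$.
\end{co}
\Proof Apply Lemma \ref{l7} along a subnormal series from $N$ to $G$ with factors of prime order. $\Box$

\begin{theor}\label{t1}
Let $L$ be a free Lie algebra of finite rank over an arbitrary field $K$, and let $G$ be a finite solvable subgroup of $\Aut(L)$. Then $G$ is block triangular in some basis. If $|G|$ is invertible in $K$, then $G$ is linearizable.
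\end{theor}
\Proof Corollary \ref{c2} with $N=1$ gives $X^G\neq\emptyset$. Now apply Lemma \ref{l3} and Maschke's theorem. $\Box$

\medskip

The condition on $|G|$ cannot be dropped. In characteristic $p$, the automorphism $(x_1,x_2,x_3+[x_1,x_2])$ has order $p$. It acts trivially on $L/[L,L]$, so it is not linearizable.

\begin{co}\label{c3}
In characteristic zero, every automorphism of $L$ of finite order is conjugate to a linear automorphism. Two automorphisms of finite order are conjugate if and only if they induce conjugate linear maps on $L/[L,L]$.
\end{co}

A basis of $L_4$ maps to a system of free generators of the free metabelian Lie algebra of rank $4$. Hence the non-linearizable action of $S_3$ constructed in \cite{NU} does not lift to an action on $L_4$.

\section{Triangulation of Locally Nilpotent Derivations}

From now on, $K$ has characteristic zero. The second assertion of the following theorem will be used in Section 6.

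\begin{theor}\label{t2}
Let $\de_1,\ldots,\de_m$ be commuting locally nilpotent derivations of a free Lie algebra $L$ of finite rank $n$ over a field of characteristic zero. Then $L$ has a basis $y$ such that
\begin{equation}\label{f6}
\de_j(y_i)\in\Lie\langle y_1,\ldots,y_{i-1}\rangle\quad\text{for all } i,j.
\end{equation}
If $L$ is weighted and the $\de_j$ are homogeneous of positive degree, then the $y_i$ can be chosen homogeneous.
\end{theor}
\Proof It suffices to find such a basis over the field of rational functions $K(t)$. Indeed, fix a basis $x$ of $L$. Express $y$ through $x$, express $x$ through $y$, and write down the relations (\ref{f6}). These expressions have finitely many coefficients. Substituting for $t$ an element of $K$ that is not a pole of any of them gives the required basis over $K$. So we may assume that the additive group of $K$ contains a subgroup $A\cong\mathbb{Z}^{n+1}$.

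Put $N_j=\{\exp(\lambda_1\de_1+\ldots+\lambda_j\de_j)\mid\lambda_i\in K\}$ and $N_0=1$. Suppose that $X^{N_{j-1}}\neq\emptyset$. Let $\lambda\in A$ act on $L$ by $\exp(\lambda\de_j)$, and apply Lemma \ref{l7} to $N_{j-1}\times A$. We find a point $d\in X^{N_{j-1}}$ fixed by $\exp(\lambda\de_j)$ for some $\lambda\neq 0$. On each element of $L$, the series $\lambda\de_j=\log\exp(\lambda\de_j)$ has finitely many nonzero terms. Hence $\de_j$ preserves all the spaces $L_{\leq c}$ of $d$, and $d\in X^{N_j}$. By induction, there is a point $d\in X^{N_m}$.

For this $d$, the $\de_j$ induce commuting nilpotent operators on each $Q_c$. Choose a linear basis of $Q_c$ in which they map each vector into the span of the preceding ones. Lift these linear bases to the spaces $L_{\leq c}$ and list them in increasing order of $c$. By Lemma \ref{l2}, we obtain a basis $y$ with $d=d_{y,\b}$. Now (\ref{f6}) follows from (\ref{f2}) applied to $y$.

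Consider the homogeneous case. The subgroup $\Lambda\subseteq\mathbb{R}$ generated by the weights of the given grading is free abelian of finite rank. So there is an injective homomorphism $\chi:\Lambda\otimes\mathbb{Z}^{n+1}\to\mathbb{Q}^*$. Let $q\in\mathbb{Z}^{n+1}$ act on the homogeneous component of $L$ of degree $b$ as multiplication by $\chi(b\otimes q)$. Conjugation by this automorphism multiplies each $\de_j$ by a scalar, so it normalizes $N_m$.

By Lemma \ref{l7} for $N_m\rtimes\mathbb{Z}^{n+1}$, we may assume that $d$ is also fixed by some $q\neq0$. This $q$ has distinct eigenvalues on distinct homogeneous components. Therefore the spaces $L_{\leq c}$ and $D_c$ of $d$ are graded, and so is $Q_c$. Since the $\de_j$ raise the degree, in the construction above we may use a homogeneous linear basis of $Q_c$, listed in decreasing order of degree, and homogeneous lifts. $\Box$

\section{Actions of Algebraic Groups}

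In view of Section 7, we allow derivations that are not $K$-linear. A {\em semilinear derivation} of $L$ is an additive map $\de:L\to L$ such that
\[
\de([f,g])=[\de(f),g]+[f,\de(g)],\qquad\de(\lambda f)=\partial(\lambda)f+\lambda\de(f)
\]
for some derivation $\partial$ of $K$. Ordinary derivations correspond to $\partial=0$. We call $\de$ {\em locally finite} if every element of $L$ lies in a finite dimensional $\de$-invariant $K$-subspace.

In the next two lemmas, $\de_1,\ldots,\de_m$ are locally finite semilinear derivations of $L$ such that
\begin{equation}\label{f7}
[\de_i,\de_j]\in K\de_1+\ldots+K\de_m\quad\text{for all } i,j.
\end{equation}
Let $Z$ be the set of all $d\in X$ such that $d(\de_j(f))\leq d(f)+1$ for all $j$ and $f$. By the Leibniz rule,
\begin{equation}\label{f8}
d_{x,\a}\in Z\quad\Longleftrightarrow\quad d_{x,\a}(\de_j(x_i))\leq\a_i+1 \ \text{ for all } i,j.
\end{equation}
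In particular, for any $d\in X$ we have $cd\in Z$ for all sufficiently small $c>0$. We show that the weights of a point of $Z$ can always be raised in a controlled way.

\begin{lm}\label{l8}
Let $d\in Z$, $w_1(d)\geq a>0$, and $C=1+1/a$. There is a basis $y$ with $d=d_{y,\b}$ such that, for all sufficiently small $t>0$,
\[
d_{y,\b(t)}\in Z,\quad\text{where}\quad\b_i(t)=(1+C^it)\b_i.
\]
\end{lm}
\Proof Each $\de_j$ induces a homogeneous derivation $\bar\de_j$ of $\gr_dL$ of degree $1$, possibly zero. It is $K$-linear, since the term $\partial(\lambda)f$ has degree at most $d(f)$. By (\ref{f7}), the commutator $[\de_i,\de_j]$ raises $d$ by at most $1$. So the derivation $[\bar\de_i,\bar\de_j]$ of degree $2$ is zero. For fixed $f$, the numbers $d(\de_j^k(f))$ are bounded from above, so $\bar\de_j$ is locally nilpotent.

Apply the homogeneous case of Theorem \ref{t2} to $\gr_dL$, and lift the resulting basis to $L$ by Lemma \ref{l2}. We obtain $d=d_{y,\b}$ such that the component of $\de_j(y_i)$ of degree $\b_i+1$ involves only $y_1,\ldots,y_{i-1}$. For the new weights, the degree of this component is at most
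\[
(1+C^{i-1}t)(\b_i+1)\leq\b_i+1+C^it\b_i=\b_i(t)+1,
\]
because $\b_i+1\leq C\b_i$. The remaining monomials of $\de_j(y_i)$ have degree less than $\b_i+1$, and this stays true for small $t$. It remains to use (\ref{f8}). $\Box$

\begin{lm}\label{l9}
There is $e\in X$ such that $e(\de_j(f))\leq e(f)$ for all $j$ and $f$.
\end{lm}
\Proof We first find $d\in Z$ with $w_1(d)=n+1$. Choose $d_0\in Z$ with $a=w_1(d_0)\leq n+1$. Put $C=1+1/a$, $M=C^n$, and
\[
Z'=\{d\in Z\mid a\leq w_1(d)\leq n+1\},\qquad\Psi(d)=\frac{w_1(d)^M}{w_n(d)}.
\]
The function $\Psi$ is bounded on $Z'$. Let $d_k\in Z'$ be a sequence along which $\Psi$ tends to its supremum. The supremum is positive, so the numbers $w_n(d_k)$ are bounded. Passing to a subsequence, we may assume that $\a^{(k)}=w(d_k)$ converges to some $\a\in\Pi$.

Write $d_k=d_{x^{(k)},\a^{(k)}}$ and put $d'_k=d_{x^{(k)},\a}$. Then
\[
d'_k(\de_j(x_i^{(k)}))\leq\exp(\rho(\a^{(k)},\a))\,(\a_i^{(k)}+1).
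\]
The right side tends to $\a_i+1$, while the left side lies in $S(\a)\cup\{-\infty\}$. Hence the left side is at most $\a_i+1$ for large $k$. By (\ref{f8}), $d'_k\in Z'$ for such $k$. Thus $\Psi$ attains its maximum on $Z'$ at a point $d=d_{x,\a}$ with $\a\in\Pi$.

Suppose that $\a_1<n+1$. For small $t>0$, Lemma \ref{l8} gives a point of $Z'$ obtained by multiplying each weight of $d$ by a number between $1+Ct$ and $1+C^nt$. This multiplies $\Psi$ by at least
\[
\frac{(1+Ct)^M}{1+C^nt}\geq\frac{1+C^{n+1}t}{1+C^nt}>1,
\]
which is impossible. So $\a_1=n+1$.

Divide $x_1,\ldots,x_n$ into consecutive blocks, cutting between $x_i$ and $x_{i+1}$ whenever $\a_{i+1}-\a_i>1$. Weights in the same block differ by at most $n-1$. Since $d(\de_j(x_i))\leq\a_i+1$, the linear part of $\de_j(x_i)$ involves only the block of $x_i$ and earlier blocks. A generator occurring in a monomial of $\de_j(x_i)$ of length at least $2$ has weight at most
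\[
\a_i+1-\a_1=\a_i-n,
\]
so it belongs to an earlier block than $x_i$.

Let $R\geq2$ be an upper bound for the lengths of the monomials of all $\de_j(x_i)$. Define $e$ by giving the generators of the $k$th block the weight $R^k$. Then $e(\de_j(x_i))\leq e(x_i)$ for all $i,j$, and the Leibniz rule completes the proof. $\Box$

\medskip

By an action of a linear algebraic group $G$ on $L$ we mean an action by automorphisms for which $L$ is a union of finite dimensional rational $G$-modules. We denote the identity component of $G$ by $G^\circ$.

\begin{theor}\label{t3}
Let $L$ be a free Lie algebra of finite rank over an algebraically closed field of characteristic zero. Let $G$ be a linear algebraic group such that $G/G^\circ$ is solvable. Then every action of $G$ on $L$ is block triangular in some basis. If $G$ is reductive, then every action of $G$ on $L$ is linearizable.
\end{theor}
\Proof The elements of a linear basis of the Lie algebra $\mathfrak{g}$ of $G$ act on $L$ by locally finite derivations satisfying (\ref{f7}). By Lemma \ref{l9}, there is a point of $X$ all of whose spaces $L_{\leq c}$ are $\mathfrak{g}$-invariant. In characteristic zero, a $\mathfrak{g}$-invariant subspace of a rational $G$-module is $G^\circ$-invariant \cite[\S13]{Hum}. Hence $X^{G^\circ}\neq\emptyset$, and $X^G\neq\emptyset$ by Corollary \ref{c2}. Rational modules of reductive groups in characteristic zero are completely reducible, so both assertions follow from Lemma \ref{l3}. $\Box$

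\section{A Criterion for Arbitrary Finite Groups}

Let $K$ be any field of characteristic zero, and let $G$ be any finite subgroup of $\Aut(L)$. Let $E$ be the field of rational functions on a faithful linear representation of $G$ over $K$. The group $G$ acts diagonally on $L_E=E\otimes_KL$. Put
\[
E_0=E^G,\qquad L_0=(L_E)^G.
\]
The extension $E/E_0$ is Galois with group $G$. By Galois descent, every $G$-invariant subspace $W\subseteq L$ satisfies
\begin{equation}\label{f9}
E\otimes_{E_0}(E\otimes_KW)^G=E\otimes_KW.
\end{equation}
In particular, $L_0$ is a Lie algebra over $E_0$ that becomes free of rank $n$ over $E$.

\begin{theor}\label{t4}
The group $G$ is linearizable if and only if $L_0$ is a free Lie algebra over $E_0$.
\end{theor}
\Proof Suppose that the span $W$ of some basis of $L$ is $G$-invariant. By (\ref{f9}), a linear basis of $(E\otimes_KW)^G$ over $E_0$ freely generates $L_E$ over $E$. Hence it freely generates $L_0$ over $E_0$.

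Conversely, suppose that $L_0$ is free. Let $t_1,\ldots,t_m$ be a transcendence basis of $E_0$ over $K$. The derivations $\partial_j=\partial/\partial t_j$ extend uniquely to $E$. They commute with each other and with $G$. Their common kernel is $K$, since $K$ is algebraically closed in $E$. The maps $\de_j=\partial_j\otimes1$ on $L_E$ restrict to commuting semilinear derivations of $L_0$. These are locally finite, because $L_0$ is the union of the spaces $(E\otimes_KW)^G$ with $W$ finite dimensional and $G$-invariant.

Apply Lemma \ref{l9} to $L_0$ over $E_0$. Extend the resulting degree function to $L_E$, using the same basis and weights. Each space $(L_E)_{\leq c}$ is then invariant under $G$ and under all $\de_j$.

Take the linear basis of $(L_E)_{\leq c}$ that is in reduced echelon form with respect to a linear basis of $L$. If $v$ is one of its vectors, then $\de_j(v)$ lies in $(L_E)_{\leq c}$ and all its pivot coordinates vanish. So $\de_j(v)=0$ for all $j$, which means that $v\in L$. Thus $(L_E)_{\leq c}=E\otimes_KW_c$, where $W_c=L\cap(L_E)_{\leq c}$ is $G$-invariant.

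By Maschke's theorem, there are $G$-invariant subspaces $V_c$ such that
\[
W_c=V_c\oplus\Big(\sum_{b<c}W_b+(W_c\cap[L,L])\Big).
\]
By Lemma \ref{l2}, linear bases of the spaces $V_c$ together freely generate $L_E$ over $E$. Hence they freely generate $L$ over $K$, and $G$ is linearizable. $\Box$

\medskip

The algebra $L_0$ has cohomological dimension one, since it becomes free over a finite extension of $E_0$. Therefore the analogue of the Stallings--Swan theorem for Lie algebras in characteristic zero would imply that all finite subgroups of $\Aut(L)$ are linearizable. That analogue is listed as an open problem in \cite{Ku}, and it is false in characteristic $p>2$ \cite{MUZ}. None of the theorems above depends on it.

\end{document}
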